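\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact Critical Isospin Chemical Potential and Gapless Pion Mode\\ in the NJL Model at Finite $N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flavor $SU(2)$ NJL model with a three-momentum cutoff at finite isospin density, without mean field, random phase or $1/N_c$ approximations. For every number of colors, every coupling $G\ge0$ and every current quark mass $m_0>0$, we prove that the critical isospin chemical potential at $T=\mu_B=0$ equals the exact vacuum pion mass, both in a box and in the thermodynamic limit. In a box the Hamiltonian obeys $H\ge m_\pi|I_3|$ and the $n$-pion energies are convex in $n$, which excludes multi-pion bound states and self-bound isospin matter. The pressure gained from a pion source is bounded from below by a BCS formula in which the exact isospin susceptibility replaces the density of states. The static pion propagator is finite below $m_\pi$, and it diverges, with a gapless mode, wherever the isospin susceptibility is nonzero. The results rest on a Lee--Yang theorem for the chirally symmetric four-quark interaction.
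\end{abstract}

\maketitle

\noindent{\bf PACS: 11.10.Wx, 11.30.Rd, 12.39.-x}

\section{Introduction}
\label{s1}

Strongly interacting matter is expected to pass through several phases as its temperature and charge densities are varied. The isospin direction is of special interest, since it is relevant to compact stars and can also be simulated on the lattice. Chiral perturbation theory \cite{son,adhikari}, lattice QCD \cite{kogut,brandt} and the renormalization group treatment of the quark-meson model \cite{kamikado} all indicate that the vacuum gives way to a superfluid of charged pions when the isospin chemical potential $\mu_I$ reaches the pion mass.

In the Nambu--Jona-Lasinio (NJL) model \cite{njl} the pions are composite, and this statement has to be derived from the quark dynamics. He, Jin and Zhuang \cite{hz,hjz} obtained $\mu_I^c=m_\pi$ by treating quarks in mean field approximation and mesons in random phase approximation (RPA). In the same scheme they found a Goldstone mode above $\mu_I^c$. Their argument locates a local instability, which is the transition point provided the transition is of second order \cite{anglani}. The mean field analysis has since been extended to neutral matter \cite{andersen} and to three flavors \cite{xia}, and brought to closed form \cite{khunjua}. The strongest result beyond mean field known to us is that of He \cite{he}, who included Gaussian fluctuations and found the vacuum undisturbed up to $m_\pi$. All of these results concern a truncation of the model.

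Without a truncation the equality is not automatic. The Silver Blaze argument \cite{cohen} identifies $\mu_I^c$ with the smallest energy per unit isospin in the spectrum, which gives only $\mu_I^c\le m_\pi$. The corresponding inequality for baryon number is strict, because nuclear matter is bound. Equality requires that no cluster of pions or quarks, of any size, be bound. In QCD this has been examined numerically \cite{detmold,abbott}.

In this paper we prove $\mu_I^c=m_\pi$ for the full cutoff NJL model at any $N_c$, in particular at $N_c=3$. We also prove the exact counterpart of the Goldstone condition of Ref.~\cite{hjz}, namely the divergence of the static pion propagator in compressible isospin matter. Here $\mu_I^c$ is the point where the isospin density sets in, and it turns out to be also the point where this divergence sets in. We do not prove that the pion condensate stays nonzero when its source is removed.

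Our tool is a theorem of Lee--Yang type \cite{leeyang}. Rayudu, Misawa, Zhao and Takahashi \cite{rmzt} recently proved such a theorem for a class of interacting fermions. Applied channel by channel to the NJL interaction, it needs one meson coupling to be at least the sum of the other three, like the Lieb--Sokal condition for spins \cite{liebsokal}. This is incompatible with chiral symmetry. For classical $O(N)$ spins the restriction has been removed by Liu \cite{liu} and Sun \cite{sun}. We carry their lemma on Gaussian averages over to quarks, using the indefinite metric that appears in Refs.~\cite{wei,rmzt}. The route from zeros to Gaussian inequalities is due to Newman \cite{newman}, and the use of correlation inequalities to exclude bound states is familiar from $\phi^4$ theory \cite{spencer}. To our knowledge the Lee--Yang theorem for the NJL model, the results (\ref{main}), (\ref{convex}) and (\ref{maininf}) on the threshold, and the BCS bound (\ref{bcs}) are new.

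Section \ref{s2} defines the model and locates the zeros of its partition function. Section \ref{s3} bounds the multi-pion correlation functions and relates them to the pressure. Section \ref{s4} determines $\mu_I^c$. Section \ref{s5} treats the pion condensate and the gapless mode, and Section \ref{s6} is a summary. Two technical steps are placed in the appendices.

\section{NJL Model at Finite $N_c$ and $\mu_I$}
\label{s2}

\subsection{Hamiltonian and Symmetries}

We quantize the Lagrangian density
\begin{equation}
{\cal L}=\bar\psi(i\gamma^\mu\partial_\mu-m_0)\psi
+G\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\boldsymbol\tau\psi)^2\right],
\qquad G\ge0,\quad m_0>0,
\end{equation}
in a periodic box of volume $V$, keeping the modes of $\psi$ with $|{\bf k}|\le\Lambda$. The number of one-quark modes, including Dirac, color and flavor indices, is called $2K$. The Fock space has dimension $4^K$, and $\kappa=K/V$ tends to $2N_c\Lambda^3/(3\pi^2)$ in a large box.

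For a $2K\times2K$ matrix $A$ we write $\widehat A=\sum_{ij}\psi_i^\dagger A_{ij}\psi_j$. A matrix $g$ acts on each quark of a Fock state, and this defines an operator $U(g)$ with
\begin{equation}
U(gg')=U(g)U(g'),\qquad U(e^A)=e^{\widehat A},\qquad \Tr U(g)=\det(1+g).
\end{equation}
The matrix elements of $U(g)$ are polynomials in $g$ of degree at most $2K$. The Hamiltonian is
\begin{equation}
\label{ham}
H=\widehat{h_0}-G\int d^3{\bf x}\sum_{a=0}^3X_a({\bf x})^2+{\rm const},
\qquad X_a({\bf x})=\psi^\dagger({\bf x})\Gamma_a\psi({\bf x})=\widehat{q_{\bf x}\Gamma_a},
\end{equation}
with
\begin{equation}
h_0=\gamma_0(\boldsymbol\gamma\cdot{\bf k}+m_0),\qquad
\Gamma_0=\gamma_0,\qquad \Gamma_{1,2,3}=i\gamma_0\gamma_5\tau_{1,2,3},\qquad
(q_{\bf x})_{{\bf kk}'}=e^{-i({\bf k}-{\bf k}')\cdot{\bf x}}/V .
\end{equation}
The matrix $q_{\bf x}$ is positive semidefinite. The constant makes the lowest eigenvalue of $H$ zero. The squares are not normal ordered, so that charge conjugation is a symmetry. Applied to (\ref{ham}) in a large box, the Hartree approximation and the RPA at zero total momentum give the equations of Ref.~\cite{hjz}.

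The $\Gamma_a$ are Hermitian and traceless. With $\Sigma\equiv\Gamma_1$ they satisfy
\begin{equation}
\label{cliff}
\{\Gamma_a,\Gamma_b\}=2\delta_{ab},\qquad\{\Gamma_a,\gamma_5\}=0,\qquad
\{\Sigma,h_0\}=\{\Sigma,\tau_3\}=0 .
\end{equation}
We need the isospin $I_3=\widehat{\tau_3}/2$, the number of occupied modes $N=\widehat1$, and the pion operators
\begin{equation}
\Phi_{1,2}=\widehat{\Gamma_{1,2}},\qquad \Phi_\pm=\tfrac12(\Phi_1\pm i\Phi_2),\qquad [I_3,\Phi_\pm]=\pm\Phi_\pm .
\end{equation}
The baryon number is $(N-K)/N_c$. We take $\mu_B=0$, abbreviate $\mu_I$ by $\mu$, and add a pion source $\lambda$:
\begin{equation}
H_{\mu\lambda}=H-\mu I_3-\lambda\Phi_1,\qquad
Z(\mu,\lambda)=\Tr e^{-\beta H_{\mu\lambda}},\qquad p(\mu,\lambda)=\frac TV\ln Z .
\end{equation}
The pressure $p$ is jointly convex, and isospin symmetry makes it even in each argument. We put $p(\mu)=p(\mu,0)$ and $n_I=dp/d\mu$. At $T=0$, $-Vp$ is the lowest eigenvalue of $H_{\mu\lambda}$, and the critical chemical potential is
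\begin{equation}
\mu_I^c=\sup\{\mu\ge0:\ p(\mu)=0\}.
\end{equation}
By convexity $n_I=0$ for $|\mu|<\mu_I^c$ and $n_I>0$ for $\mu>\mu_I^c$.

Two further properties will be used. The first is the antiunitary particle-hole transformation $\Theta\psi_i\Theta^{-1}=\sum_j\psi^\dagger_j\Sigma_{ji}$, which acts as
\begin{equation}
\label{theta}
\Theta\widehat A\Theta^{-1}=-\widehat{\Sigma A^\dagger\Sigma}+\Tr A^\dagger .
\end{equation}
By (\ref{cliff}) it leaves $H$ and $I_3$ invariant and reverses the signs of $\Phi_1$ and $N-K$.

The second concerns double commutators. Let $B$ be a momentum independent matrix. The commutator of a pion operator with a local bilinear $\widehat{q_{\bf x}B}$ is again a local bilinear. Moreover $\|\widehat{q_{\bf x}B}\|\le2\kappa\|B\|$, and $\|\widehat A\|\le2K\|A\|$ for every $A$. For any two pion operators $\Phi,\Phi'$ and bounded $\mu,\lambda$ we therefore have
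\begin{equation}
\label{fsum}
\big\|[\Phi',[H_{\mu\lambda},\Phi]]\big\|\le bV,
\end{equation}
with $b$ independent of $V$ in large boxes.

\subsection{Zeros of the Partition Function}

We repeatedly use Hurwitz's theorem: on a connected open set, a locally uniform limit of holomorphic functions without zeros either has no zeros or vanishes identically.

Call a matrix $A$ \emph{admissible} if $\Sigma A+A^\dagger\Sigma\ge0$. The invertible matrices with $g^\dagger\Sigma g-\Sigma>0$ form an open set. Let ${\cal S}$ be its connected component containing $e^{s\Sigma}$, $s>0$. By connectedness ${\cal S}$ is closed under multiplication. For admissible $A$ the matrix $e^{tA^\dagger}\Sigma e^{tA}$ is nondecreasing in $t$, so $e^A{\cal S}\subset{\cal S}$.

Let ${\cal Z}$ be the class of operators $O$ which commute with $N$ and satisfy
\begin{equation}
\Tr[O\,U(g)]\ne0\qquad\text{for all }g\in{\cal S}.
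\end{equation}
It has four elementary properties.

(a) $1\in{\cal Z}$. Indeed, $gv=-v$ with $v\neq 0$ contradicts $v^\dagger(g^\dagger\Sigma g-\Sigma)v>0$, so $\det(1+g)\neq0$.

(b) If $O\in{\cal Z}$, then $Oe^{\widehat A}\in{\cal Z}$ for admissible $A$, and $OU(g)\in{\cal Z}$ for $g\in{\cal S}$.

(c) A nonzero limit $O$ of elements of ${\cal Z}$ is in ${\cal Z}$. Otherwise $\Tr[OU(g)]$ would vanish on ${\cal S}$, and hence for all $g$. The sectors of fixed $N$ carry inequivalent irreducible representations of $GL(2K,\mathbb C)$, so the $U(g)$ span all operators commuting with $N$. This would force $O=0$.

(d) If $O(\zeta)\in{\cal Z}$ is holomorphic on a connected open set, then $\Tr O(\zeta)$ has no zeros there or vanishes identically. To see this, take $g=e^{s\Sigma}$ and let $s\to0$.

We now show that the interaction preserves ${\cal Z}$. For $w\in\mathbb C^4$ put $w_\perp=(w_0,w_2,w_3)$ and $A_w=q_{\bf x}\sum_aw_a\Gamma_a$. Then
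\begin{equation}
\label{adm}
\Sigma A_w+A_w^\dagger\Sigma=2q_{\bf x}\Big[\Re w_1+\sum_{a\ne1}(\Im w_a)\,i\Sigma\Gamma_a\Big].
\end{equation}
The three matrices $i\Sigma\Gamma_a$ are Hermitian, anticommute and square to one. Hence $A_w$ is admissible in the tube
\begin{equation}
{\cal T}=\{w:\ \Re w_1>|\Im w_\perp|\},
\end{equation}
where $|\cdot|$ is the Euclidean norm. Split $A_w$ into its chiral parts $A_w^\pm=\frac12(1\pm\gamma_5)A_w$. By (\ref{cliff}), $(A_w^\pm)^2=0$. Replacing $A_w$ by $A_w^\pm$ multiplies (\ref{adm}) by the projector $\frac12(1\mp\gamma_5)$, which commutes with it, so both parts are admissible in ${\cal T}$. The matrix
\begin{equation}
g_w=e^{A_w^+/2}\,e^{A_w^-}\,e^{A_w^+/2}
\end{equation}
is thus a polynomial in $w$. For $O\in{\cal Z}$ and $g\in{\cal S}$, the polynomial $Q(w)=\Tr[OU(g_w)U(g)]$ has no zeros in ${\cal T}$.

Let $\Delta=\sum_a\partial^2/\partial w_a^2$. The lemma of Liu and Sun \cite{liu,sun} states that \emph{if a polynomial $Q$ has no zeros in ${\cal T}$, then neither has $e^{\epsilon\Delta}Q$ for any $\epsilon\ge0$}. A short proof is given in Appendix \ref{a1}. It follows that $O\,e^{\epsilon\Delta}U(g_w)\in{\cal Z}$ for $w\in{\cal T}$. Since $U(g_w)=1+\widehat{A_w}+\frac12\widehat{A_w}^{\,2}+O(w^3)$, the limit $w\to0$ gives
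\begin{equation}
T_{\bf x}(\epsilon)\equiv e^{\epsilon\Delta}U(g_w)\big|_{w=0}=1+\epsilon\sum_aX_a({\bf x})^2+O(\epsilon^2).
\end{equation}
This operator is invertible for small $\epsilon$, and (c) gives $OT_{\bf x}(\epsilon)\in{\cal Z}$.

The integrand in (\ref{ham}) is a trigonometric polynomial, so the integral equals a finite sum $v\sum_{\bf x}$ over a fine grid. If $A$ is admissible, so is $A-h_0$. Up to a constant factor, the Lie product formula reads
\begin{equation}
e^{-t(H-\widehat A)}=\lim_{n\to\infty}\Big[e^{t(\widehat A-\widehat{h_0})/n}\prod_{\bf x}T_{\bf x}(tGv/n)\Big]^n .
\end{equation}
With (b) and (c) we arrive at the Lee--Yang theorem for the NJL model,
\begin{equation}
\label{ly}
O\in{\cal Z}\quad\Longrightarrow\quad O\,e^{-t(H-\widehat A)}\in{\cal Z}
\qquad(t\ge0,\ A\text{ admissible}).
\end{equation}
For example, $A=\mu\tau_3/2+\lambda\Sigma$ has $\Sigma A+A^\dagger\Sigma=2\Re\lambda+(\Im\mu)\,i\Sigma\tau_3$. By (a) and (d), at every temperature,
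\begin{equation}
Z(\mu,\lambda)\ne0\qquad\text{for}\quad\Re\lambda>|\Im\mu|/2 .
\end{equation}

\subsection{Quantum Numbers of the Ground States}
\label{s2c}

Let $P_\mu$ be the projector on the ground states of $H-\mu I_3$, for real $\mu$. It is a limit of rescaled operators $e^{-t(H-\mu I_3)}$, so $P_\mu\in{\cal Z}$. As $e^{i\theta}e^\Sigma\in{\cal S}$, the function $\Tr[P_\mu e^{i\theta(N-K)}e^{\Phi_1}]$ never vanishes for real $\theta$. It is real, because the operator in the trace is invariant under $\Theta$ followed by the rotation $e^{i\pi I_3}$. Its average over $\theta$ is therefore nonzero. We conclude that \emph{for every $\mu$ there is a ground state with $N=K$}.

The derivation of (\ref{ly}) also applies to the massless Hamiltonian with $\Sigma$ replaced by $-\Gamma_0$. For this choice $-m_0\Gamma_0+\mu\tau_3/2$ is admissible when $|\Re\mu|<2m_0$, so $Z(\mu,0)$ has no zeros in that strip. For any real $\mu$ we have, locally uniformly in $\zeta\in\mathbb C$,
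\begin{equation}
\label{cross}
\lim_{T\to0}\frac{Z(\mu+\zeta T,0)}{Z(\mu,0)}=\frac{\Tr[P_\mu e^{\zeta I_3}]}{\Tr P_\mu}.
\end{equation}
For $|\mu|<2m_0$ the right side is a Laurent polynomial in $e^{\zeta/2}$ without zeros, hence a monomial. No levels of different isospin cross at the bottom of the spectrum in this interval. At $T=0$ the function $p(\mu)$ is thus linear there, and being even it vanishes. Hence
\begin{equation}
\label{vac}
I_3P_0=0,\qquad \mu_I^c\ge2m_0 .
\end{equation}

\section{Multi-Pion Correlations in the Vacuum}
\label{s3}

From now on $T=0$ unless stated otherwise, and $\langle O\rangle=\Tr(P_0O)/\Tr P_0$.

\subsection{Gaussian Bound}

The $n$-pion correlation functions and their generating polynomial are
\begin{equation}
C_n(t)=\langle\Phi_-^n\,e^{-tH}\,\Phi_+^n\rangle,\qquad
W_t(y)=\sum_{n\ge0}\frac{C_n(t)}{(n!)^2}\,y^n .
\end{equation}
Each $C_n(t)$ is nonnegative and nonincreasing in $t$. Isospin conservation gives $W_t(s^2)=\langle e^{s\Phi_-}e^{-tH}e^{s\Phi_+}\rangle$.

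Since $\Sigma(\Gamma_1\pm i\Gamma_2)=1\mp\tau_3\ge0$, the matrices belonging to $s\Phi_\pm$ are admissible for $\Re s\ge0$. By (\ref{ly}), (b) and (d), $W_t(s^2)$ has no zeros for $\Re s>0$. All zeros of $W_t(y)$ are therefore negative, and
\begin{equation}
\label{prod}
W_t(y)=\prod_j\big(1+a_j(t)\,y\big),\qquad a_j(t)>0,\qquad\sum_ja_j(t)=C_1(t).
\end{equation}
In lattice QCD such a product form holds on each gauge configuration \cite{abbott}. Here it holds after all fluctuations have been averaged. It gives
\begin{equation}
\label{gauss}
C_n(t)\le n!\,C_1(t)^n,\qquad \ln W_t(y)\le y\,C_1(t)\quad(y\ge0).
\end{equation}

\subsection{Relation to the Pressure}

The bound (\ref{gauss}) controls only the states which $\Phi_+^n$ creates from the vacuum. To reach all states, consider the polynomial
\begin{equation}
Y(J_1,J_2;\bar J_1,\bar J_2)=\big\langle e^{\bar J_2\Phi_-}e^{J_2\Phi_+}\,e^{-tH}\,e^{\bar J_1\Phi_-}e^{J_1\Phi_+}\big\rangle
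\end{equation}
in four independent sources. As above, it has no zeros when all sources have positive real parts. It is invariant under $J_i\to cJ_i$, $\bar J_i\to\bar J_i/c$. Scaling positive sources by a common factor $s$ and repeating the argument for (\ref{prod}) shows that $Y\ge1$ for nonnegative sources.

Fix $\bar J_1,\bar J_2>0$. Choosing $c=e^{-i\theta}$ with $\theta$ just below $\pi/2$, we see that $Y\ne0$ for $\Im J_1>0$, $\Im J_2>0$. Thus for $\Im J_2>0$ the roots $r_k$ of $Y$ in $J_1$ have $\Im r_k\le0$. For $J_1>0$ and $J_2$ slightly above the positive axis,
\begin{equation}
\Im\frac{\partial\ln Y}{\partial J_1}=\sum_k\Im\frac1{J_1-r_k}\le0 .
\end{equation}
The left side vanishes for real $J_2$, so $\partial^2\ln Y/\partial J_1\partial J_2\le0$ at positive sources. This is the negative dependence of stable polynomials \cite{bbl}, which has also been used for the Hubbard model \cite{neel}.

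Since $Y=1$ at $J_1=J_2=0$, integration gives $Y(J_1,J_2)\le Y(J_1,0)Y(0,J_2)$. The same holds in $\bar J_1,\bar J_2$. Applying both inequalities, and using the isospin rotation which exchanges $\Phi_+$ and $\Phi_-$, we find
\begin{equation}
\label{four}
Y\le W_0(J_1\bar J_1)\,W_0(J_2\bar J_2)\,W_t(J_1\bar J_2)\,W_t(J_2\bar J_1).
\end{equation}

Now let $\mu\ge0$ and take $J_2=\bar J_2=1$, $J_1=1/\bar J_1=e^{\mu t}$. With $U_0=e^{\Phi_-}e^{\Phi_+}$ and (\ref{vac}),
\begin{equation}
Y=\langle U_0\,e^{-t(H-\mu I_3)}\,U_0\rangle\ge e^{tVp(\mu)}\langle U_0P_\mu U_0\rangle ,
\end{equation}
while the right side of (\ref{four}) is at most $W_0(1)^3W_t(e^{\mu t})$. In Appendix \ref{a2} we show that
\begin{equation}
\label{overlap}
W_0(1)\le3^K,\qquad\langle U_0P_\mu U_0\rangle\ge(16\cdot41^4)^{-K}.
\end{equation}
In the other direction, $\mu I_3-H\le Vp(\mu)$ gives term by term
\begin{equation}
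\label{upper}
W_t(ye^{\mu t})\le e^{tVp(\mu)}\,W_0(y)\qquad(y\ge0).
\end{equation}
As $\ln(27\cdot16\cdot41^4)<21$, we obtain for all $t,\mu\ge0$
\begin{equation}
\label{key}
tVp(\mu)-21K\ \le\ \ln W_t(e^{\mu t})\ \le\ tVp(\mu)+K\ln3 .
\end{equation}
The vacuum correlations of pions thus determine the exact equation of state. The error terms are extensive and independent of $t$.

\section{Critical Isospin Chemical Potential}
\label{s4}

\subsection{Finite Volume}

The pion mass in the box is the lowest energy which contributes to the exact pion propagator,
\begin{equation}
m_\pi=-\lim_{t\to\infty}\frac1t\ln C_1(t).
\end{equation}
It is finite, since $C_1\equiv0$ would give $W_t\equiv1$ and, by (\ref{key}), $p(\mu)=0$ for all $\mu$. The spectral decomposition gives $C_1(t)\le C_1(0)e^{-m_\pi t}$. Combining (\ref{gauss}) and (\ref{key}),
\begin{equation}
Vp(\mu)\le\frac1t\left[21K+C_1(0)\,e^{(\mu-m_\pi)t}\right].
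\end{equation}
For $0\le\mu\le m_\pi$ the limit $t\to\infty$ yields $p(\mu)=0$. For $\mu>m_\pi$ the one-pion state makes $p(\mu)$ positive. We have proved
\begin{equation}
\label{main}
\mu_I^c=m_\pi,\qquad H\ge m_\pi|I_3| .
\end{equation}
The operator inequality holds on the whole Fock space, for any baryon number, color and momentum. In particular, no isovector state is lighter than the pion, and no one-quark state lies below $m_\pi/2$.

\subsection{Multi-Pion Energies}

Let $E_n$ be the lowest energy among all states with $I_3=n$, for $n=0,1,\dots,K/2$. Let $e_n\ge E_n$ be the decay rate of $C_n(t)$, for $n$ up to the degree of $W_t$. Dividing (\ref{key}) by $t$ and letting $t\to\infty$ gives
\begin{equation}
\label{leg}
Vp(\mu)=\max_n(\mu n-e_n)\qquad(\mu\ge0).
\end{equation}
The slope at large $\mu$ shows that the degree of $W_t$ is $K/2$.

The coefficients $c_n$ of the product (\ref{prod}) obey Newton's inequalities, so $c_n^2\ge c_{n-1}c_{n+1}$. Hence $e_n$ is convex in $n$, with $e_0=0$ and $e_1=m_\pi$. At $\mu=e_n-e_{n-1}>0$ the maximum in (\ref{leg}) is attained at $n$. Comparison with $Vp(\mu)\ge\mu n-E_n$ gives $E_n\ge e_n$, so $E_n=e_n$. Therefore
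\begin{equation}
\label{convex}
m_\pi=E_1\le E_2-E_1\le E_3-E_2\le\cdots .
\end{equation}
Each additional pion costs at least as much energy as the previous one, however strong the attraction between the quarks. The isospin of the ground state rises by one unit at each of the values $\mu_n=E_n-E_{n-1}$, counted with multiplicity.

\subsection{Thermodynamic Limit}

In a box the first step of $n_I$ has height $1/V$, so the infinite system needs a separate argument. From (\ref{fsum}), (\ref{vac}) and (\ref{main}),
\begin{equation}
2m_0C_1(0)\le m_\pi C_1(0)\le\langle[\Phi_-,[H,\Phi_+]]\rangle\le bV .
\end{equation}
The functions $f_t(y)=V^{-1}\ln W_t(y)$ thus lie between $0$ and $yb/(2m_0)$. They are monotonic in $t$ and, by (\ref{prod}), concave in $y$. The pressures are uniformly Lipschitz. Every sequence of growing boxes therefore has a subsequence along which $f_t(y)$ and $p$ converge, and what follows holds for any such subsequence.

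The pion propagator of the infinite system is its linear response to weak sources, and the pion mass is the decay rate of this response:
\begin{equation}
D(t)=\lim_{y\to0}\lim_{V\to\infty}\frac{f_t(y)}y,\qquad
m_\pi=-\limsup_{t\to\infty}\frac1t\ln D(t).
\end{equation}
By (\ref{prod}), $0\le C_1/V-f_t(y)/y\le y(2C_1^2-C_2)/(4V)$. So $D(t)$ is the limit of $C_1(t)/V$ whenever the connected four-point function is extensive, although we do not need this.

Concavity gives $f_t(y)\le yD(t)$ for the limiting function, and (\ref{key}) becomes
\begin{equation}
t\,p(\mu)\le21\kappa+e^{\mu t}D(t).
\end{equation}
Letting $t\to\infty$, we find $p(\mu)=0$ for $0\le\mu<m_\pi$. Conversely, if $p(\mu)=0$, then (\ref{upper}) gives $f_t(ye^{\mu t})\le f_0(y)$. For $y\to0$ this reads $e^{\mu t}D(t)\le D(0)\le b/(2m_0)$, so $\mu\le m_\pi$. Hence
\begin{equation}
\label{maininf}
\mu_I^c=m_\pi\qquad(V=\infty).
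\end{equation}
No transition of any order, to homogeneous or inhomogeneous matter, takes place below $m_\pi$. The isospin density is strictly positive for every $\mu>m_\pi$.

\section{Pion Condensate and Gapless Mode}
\label{s5}

For $\lambda>0$ let $|\Omega\rangle$ be a ground state of $H_{\mu\lambda}$, and let $|j\rangle$ be the eigenstates with excitation energies $\omega_j>0$. The pion condensate is $\phi=\langle\Omega|\Phi_1|\Omega\rangle/V$. From $[H_{\mu\lambda},I_3]=i\lambda\Phi_2$ and $[I_3,[H_{\mu\lambda},I_3]]=\lambda\Phi_1$ follows the usual Ward identity for the static $\pi_2$ propagator,
\begin{equation}
\label{ward}
\chi\equiv\frac2V\sum_j\frac{|\langle j|\Phi_2|\Omega\rangle|^2}{\omega_j}=\frac\phi\lambda .
\end{equation}
In RPA, $\chi=\Pi_{22}/(1-2G\Pi_{22})$ at zero four-momentum, where $\Pi_{22}$ is the polarization function. The Goldstone condition $1-2G\Pi_{22}=0$ of Ref.~\cite{hjz} thus says that $\chi\to\infty$ as $\lambda\to0$. We now examine this condition in the full model.

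\subsection{Normal Phase}

A chiral rotation turns $H-\lambda\Phi_1$ into $H$ with the mass $(m_0^2+\lambda^2)^{1/2}$. Since $\|\widehat{\gamma_0}\|=K$, we have $p(0,\lambda)\le\kappa\lambda^2/(2m_0)$. Let $\eta=|\mu|/m_\pi<1$. Convexity and $p(m_\pi)=0$ give
\begin{equation}
0\le p(\mu,\lambda)\le\eta\,p(m_\pi)+(1-\eta)\,p\Big(0,\frac\lambda{1-\eta}\Big)\le\frac{\kappa\lambda^2}{2m_0(1-\eta)} .
\end{equation}
The variational principle gives $\lambda\phi\le p(\mu,2\lambda)-p(\mu,\lambda)$. In a box and in the thermodynamic limit alike,
\begin{equation}
\label{normal}
\chi=\frac\phi\lambda\le\frac{2\kappa}{m_0(1-|\mu|/m_\pi)}\qquad(|\mu|<m_\pi).
\end{equation}
Below $m_\pi$ the static propagator is finite, and the condensate vanishes with its source.

\subsection{BCS Bound at Finite Isospin Density}

We return for a moment to a box at $T>0$ and put $\nu=\mu/2$. The matrices $B_\pm=(\Sigma\mp i\tau_3)/2$ satisfy
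\begin{equation}
B_\pm^2=0,\qquad\Sigma B_\pm\ge0,\qquad\nu\tau_3+\lambda\Sigma=(\lambda+i\nu)B_++(\lambda-i\nu)B_- .
\end{equation}
The function $Z(2\nu,\lambda)$ is therefore the locally uniform limit of the polynomials
\begin{equation}
Z_n(\nu,\lambda)=\Tr\Big[\Big(e^{-\beta H/n}\,e^{\beta(\lambda+i\nu)\widehat{B_+}/n}\,e^{\beta(\lambda-i\nu)\widehat{B_-}/n}\Big)^n\Big].
\end{equation}
Put $\lambda=-iz$. By (\ref{ly}), (b) and (d), $Z_n$ has no zeros when $\Im(z-\nu)>0$ and $\Im(z+\nu)>0$. It is real for real $z$ and $\nu$, because by (\ref{theta}) every factor then commutes with $\Theta$.

We use the following consequence \cite{bb} of the Helton--Vinnikov theorem \cite{hv}: \emph{a real polynomial in $x_1,x_2$ without zeros for $\Im x_1>0$, $\Im x_2>0$ equals $\pm\det(M_0+x_1M_1+x_2M_2)$, where the $M_i$ are real symmetric and $M_1,M_2\ge0$.}

Take $x_{1,2}=z\mp\nu$ and $L=(M_1+M_2)^{1/2}$. Since $-L^2\le M_2-M_1\le L^2$, we can write $M_2-M_1=LSL$ with $S$ symmetric and $\|S\|\le1$. Fix a real $\nu$, and take $n$ so large that $Z_n(\nu,0)>0$. With the real symmetric matrix $R=L[M_0+\nu(M_2-M_1)]^{-1}L$,
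\begin{equation}
\frac{Z_n(\nu+\xi,-iz)}{Z_n(\nu,0)}=\det[1+R(z+\xi S)] .
\end{equation}
At $z=0$ the right side is $\prod_j(1+\xi t_j)$, where $t_j$ are the eigenvalues of $RS$. At $\xi=0$ and real $\lambda$ we get
\begin{equation}
\label{weyl}
\left|\frac{Z_n(\nu,\lambda)}{Z_n(\nu,0)}\right|^2=\det(1+\lambda^2R^2)\ge\det\big(1+\lambda^2RS(RS)^\dagger\big)\ge\prod_j\big(1+\lambda^2|t_j|^2\big).
\end{equation}
The last step is Weyl's inequality \cite{weyl}. It follows by making $RS$ triangular with a unitary matrix and keeping only the principal minors in the Cauchy--Binet expansion.

The zeros of $Z_n(\cdot,0)$ are $\nu-1/t_j$, and each zero $\nu_j$ of $Z(2\,\cdot,0)$ is a limit of such zeros, with multiplicity. Hence
\begin{equation}
\label{zeros}
\left[\frac{Z(2\nu,\lambda)}{Z(2\nu,0)}\right]^2\ge\prod_j\left(1+\frac{\lambda^2}{|\nu_j-\nu|^2}\right).
\end{equation}
As $2I_3$ is an integer, the zeros form strings $\nu_j-\nu=x+iy+2\pi iTl$ with $l\in\mathbb Z$. By the product formula for $\sinh$, one string contributes the factor
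\begin{equation}
\frac{\cosh\beta\sqrt{x^2+\lambda^2}-\cos\beta y}{\cosh\beta x-\cos\beta y}\ \ge\ \frac{\cosh\beta\sqrt{x^2+\lambda^2}-1}{\cosh\beta x+1}.
\end{equation}
Suppose the isospin of the ground state jumps by $r$ at $\mu'$. The right side of (\ref{cross}), taken at $\mu'$, then has $2r$ nonzero roots in $e^{\zeta/2}$. So there are $2r$ strings with $x=(\mu'-\mu)/2+O(T)$. Taking $T/(2V)$ times the logarithm of (\ref{zeros}) and letting $T\to0$, we obtain
\begin{equation}
\label{bcs}
p(\mu,\lambda)-p(\mu,0)\ \ge\ \int dn_I(\mu')\left[\sqrt{\frac{(\mu'-\mu)^2}4+\lambda^2}-\frac{|\mu'-\mu|}2\right].
\end{equation}
Here $n_I$ is the exact density at $\lambda=0$, and the integral runs over the real line. The integrand is continuous and positive, so the inequality survives the thermodynamic limit. It is sharp. At $G=0$ the quark energies are $[(E_k\pm\mu/2)^2+\lambda^2]^{1/2}$ with $E_k=({\bf k}^2+m_0^2)^{1/2}$, and (\ref{bcs}) becomes an equality.

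Equation (\ref{weyl}) also has a consequence at every temperature. Since $1+\lambda^2|t_j|^2\ge|(1+\lambda t_j)(1-\lambda t_j)|$,
\begin{equation}
\label{jump}
2p(\mu,\lambda)\ge p(\mu+2\lambda,0)+p(\mu-2\lambda,0).
\end{equation}
If $n_I$ jumps by $\delta n_I$ at $\mu$ in the infinite system, the spontaneous condensate $\partial p/\partial\lambda|_{\lambda=0^+}$ is at least $\delta n_I$. At $\mu_B=0$ the isospin density can therefore jump only at points where pions condense.

\subsection{Gapless Mode}

The variational principle gives $\lambda\phi\ge p(\mu,\lambda)-p(\mu,0)$. With (\ref{ward}) and (\ref{bcs}),
\begin{equation}
\label{cooper}
\chi\ \ge\ \int\frac{dn_I(\mu')}{|\mu'-\mu|+\lambda}.
\end{equation}
Let $M_G$ be the smallest $\omega_j$ which contributes to (\ref{ward}). By (\ref{fsum}), $(2/V)\sum_j\omega_j|\langle j|\Phi_2|\Omega\rangle|^2\le b$, and so $M_G^2\le b/\chi$.

We now take $V\to\infty$ first and $\lambda\to0$ afterwards. Suppose the isospin susceptibility at $\mu$ is nonzero, in the weak sense that
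\begin{equation}
\label{comp}
\liminf_{r\to0}\frac{n_I(\mu+r)-n_I(\mu-r)}{2r}>0 .
\end{equation}
The integral in (\ref{cooper}) then grows at least like $\ln(1/\lambda)$. This is the Cooper logarithm, here a bound for the interacting system. We conclude that
\begin{equation}
\label{gold}
\chi\to\infty,\qquad M_G\to0 .
\end{equation}
States above any fixed energy $\omega$ contribute at most $b/\omega^2$ to $\chi$, so the divergence comes entirely from soft excitations.

By the differentiation theorem for measures, (\ref{comp}) holds at almost every $\mu$ with respect to $dn_I$. By (\ref{maininf}), every interval $[m_\pi,m_\pi+\epsilon]$ has positive $dn_I$ measure and therefore contains such points. Together with (\ref{normal}) this gives
\begin{equation}
\inf\{\mu\ge0:\ \chi\to\infty\}=m_\pi .
\end{equation}
The onset of the isospin density, the onset of the Goldstone condition and the vacuum pion mass coincide.

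\section{Summary}
\label{s6}

We have treated the cutoff flavor $SU(2)$ NJL model at finite isospin density with all fluctuations included. The four vertices of the $\sigma$ and pion channels anticommute and carry the same coupling. This structure gives the Lee--Yang theorem (\ref{ly}) for any $N_c$, $\Lambda$ and $G\ge0$.

For $m_0>0$ we deduced that $\mu_I^c=m_\pi$ is an exact and global property of the model, in a box and in the infinite system. Fluctuations shift both sides away from their mean field and RPA values, but by the same amount. The multi-pion energies are convex, so neither bound clusters nor a first order transition can preempt the pion threshold. Above the threshold the response to a pion source obeys the BCS bound (\ref{bcs}), which forces a gapless mode wherever the matter is compressible.

Three questions are left open. We have not shown that the condensate stays nonzero as $\lambda\to0$, or that the gapless mode is an isolated pole. Both statements fail at $G=0$, which our assumptions include, so they need further input. We have also not shown that $n_I$ is continuous at $m_\pi$, although by (\ref{jump}) a jump there would imply condensation. All results concern the cutoff model at $\mu_B=0$, and we make no claim for QCD itself.

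\appendix

\section{Gaussian Average in the Tube}
\label{a1}

The lemma used in Section \ref{s2} is contained in Proposition 3.2 of Ref.~\cite{liu}; see also Lemma 3 of Ref.~\cite{sun}. For completeness we prove it by a scaling argument. Call a polynomial stable if it has no zeros in ${\cal T}$, and consider polynomials up to a fixed degree.

In the variables $(iw_1,w_\perp)$, ${\cal T}$ is the tube over the forward light cone and $\Delta$ is minus the wave operator. Both are invariant under real translations and orthochronous Lorentz transformations. Let $e$ be the point $w_1=1$, $w_\perp=0$. Any $w\in{\cal T}$ is the image of $e$ under these maps and a dilation by
\begin{equation}
\ell(w)=\left[(\Re w_1)^2-|\Im w_\perp|^2\right]^{1/2}.
\end{equation}
For stable $Q$ we thus have $(e^{t\Delta}Q)(w)=(e^{t\Delta/\ell^2}\tilde Q)(e)$, with a stable $\tilde Q$ of the same degree.

Suppose the lemma fails. The stable polynomials with coefficient vector of unit norm form a compact set, by Hurwitz's theorem. So there is a smallest $t_*$ such that $F=e^{t_*\Delta}Q$ vanishes at $e$ for some stable $Q$, and $t_*>0$. By scaling, for $0\le\tau<t_*$,
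\begin{equation}
\label{free}
(e^{-\tau\Delta}F)(w)\ne0\qquad\text{if}\quad\Re w_1>\left(1-\tau/t_*+|\Im w_\perp|^2\right)^{1/2}.
\end{equation}

Let $k\ge1$ be the degree of the lowest homogeneous term of $F(e+h)$. This term is the limit of $\epsilon^{-k}F(e+\epsilon h)$. By (\ref{free}) at $\tau=0$ it has no zeros for $\Re h_1>0$, and by homogeneity it has none for $h_1\ne0$. It is therefore a multiple of $h_1^k$, and we normalize it to $h_1^k$.

If $k\ge2$, then as $\tau\to0$
\begin{equation}
\tau^{-k/2}(e^{-\tau\Delta}F)(e+\sqrt\tau\,\zeta e)\ \longrightarrow\ e^{-\partial_\zeta^2}\zeta^k=H_k(\zeta/2).
\end{equation}
The Hermite polynomial $H_k$ has a positive root. For small $\tau$, $e^{-\tau\Delta}F$ then has a zero with $w_\perp=0$ and $\Re w_1>1$, contrary to (\ref{free}).

If $k=1$, write $F(e+h)=h_1+\frac12\sum_{ab}F_{ab}h_ah_b+\cdots$. We have $F(e+\zeta e)=\zeta\prod_j(1-\zeta/\zeta_j)$, with $\Re\zeta_j\le0$ by (\ref{free}). Hence $\Re F_{11}=-2\sum_j\Re\zeta_j^{-1}\ge0$. For $a\ne1$ and a small real displacement $h_a$, $F$ vanishes at $h_1=-F_{aa}h_a^2/2+O(h_a^3)$. Equation (\ref{free}) requires $\Re h_1\le0$, so $\Re F_{aa}\ge0$. Altogether $\Re\Delta F(e)\ge0$.

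By the implicit function theorem, $e^{-\tau\Delta}F$ has a zero at $w_\perp=0$, $w_1=1+\tau\Delta F(e)+O(\tau^2)$. For small $\tau$ it satisfies $\Re w_1\ge1-O(\tau^2)>(1-\tau/t_*)^{1/2}$. This again contradicts (\ref{free}), and the lemma is proved.

\section{Overlap of the Ground States}
\label{a2}

Here we derive (\ref{overlap}). With $\rho=i\gamma_0\gamma_5$ we have $U_0=U(g_0)$, where in flavor space
\begin{equation}
g_0=\begin{pmatrix}1&\rho\\ \rho&2\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}0&\rho\\ \rho&0\end{pmatrix},\qquad
g_0\Sigma g_0-\Sigma=2g_0 .
\end{equation}
The eigenvalues of $g_0$ are $(3\pm\sqrt5)/2$, each $K$ times. Hence $W_0(1)=\langle U_0\rangle\le3^K$.

If $\|g-g_0\|\le1/10$, then $g$ is invertible and $\|g^\dagger\Sigma g-g_0\Sigma g_0\|\le0.61$, while $2g_0>3/4$. This ball contains $g_0e^{s\Sigma}\in{\cal S}$ for small $s>0$, so it lies in ${\cal S}$.

Consider the polynomial ${\cal F}(g,g')=\langle U(g)P_\mu U(g')\rangle$, of degree at most $4K$. Let $\Tr_N$ be the trace over the sector with $N$ occupied modes. By Schur's lemma the average over unitary matrices $u$ is
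\begin{equation}
\label{haar}
\int du\,{\cal F}(u,u^\dagger)=\sum_N\frac{\Tr_NP_0\ \Tr_NP_\mu}{\Tr P_0\ \Tr_N1}\ge16^{-K}.
\end{equation}
The inequality holds because both projectors are nonzero in the sector $N=K$, as shown in Section \ref{s2c}. In particular ${\cal F}$ is not the zero polynomial. By (\ref{ly}) and (b), $\langle U(g)e^{-t(H-\mu I_3)}U(g')\rangle$ has no zeros on ${\cal S}\times{\cal S}$. Rescaling and letting $t\to\infty$, we find the same for ${\cal F}$.

By (\ref{haar}) there is a unitary $u$ with $|{\cal F}(u,u^\dagger)|\ge16^{-K}$. Put
\begin{equation}
\varphi(\zeta)={\cal F}\big(g_0+\zeta(u-g_0),\ g_0+\zeta(u^\dagger-g_0)\big).
\end{equation}
Since $\|u-g_0\|<4$, all roots of $\varphi$ have $|\zeta_j|\ge1/40$, and there are at most $4K$ of them. Therefore
\begin{equation}
16^{-K}\le|\varphi(1)|=\varphi(0)\prod_j\left|1-\zeta_j^{-1}\right|\le41^{4K}\langle U_0P_\mu U_0\rangle ,
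\end{equation}
which is the second inequality in (\ref{overlap}).

\end{document}
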